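\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title[Defect groups of blocks with few characters]
{Blocks with few characters have defect groups with few conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an arbitrary $p$-block of a finite group, with defect group $D$ and with $k(B)$ irreducible ordinary characters. We prove that the number of conjugacy classes of $D$ is at most quasi-polynomial in $p\,k(B)$. No polynomial bound exists. This reduces the quantitative form of Brauer's Problem 21 to $p$-groups. It also bounds $|D|$ quasi-polynomially when the exponent or the derived length of $D$ is bounded. The classification of finite simple groups is used.
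\end{abstract}
\maketitle

\section{Introduction}

In his Problem 21, Brauer \cite{Bra63} asked whether the number $k(B)$ of irreducible ordinary characters in a $p$-block $B$ bounds the order of a defect group $D$. For the smallest values one can name the group. Brandt \cite{Bra82} did so for $k(B)=2$. For principal blocks, Belonogov \cite{Bel90} treated $k(B)=3$, and Koshitani and Sakurai \cite{KS20} treated $k(B)=4$.

Brauer's question was answered by K\"ulshammer \cite{Kue90} for $p$-solvable groups, and by Moret\'o, Rizo and Schaeffer Fry \cite{MRS25} for principal blocks. K\"ulshammer and Robinson \cite{KR96} deduced a positive answer from the Alperin--McKay conjecture and Zelmanov's theorem. Very recently Fan \cite{Fan26} settled the general case, with a bound for $|D|$ that is doubly exponential in $k(B)$.

It remains to understand how large $k(B)$ must be for a given $D$. The group algebra of $D$ is itself a block, with $k(D)$ characters. So no lower bound can exceed $k(D)$, and one wants to know how far below $k(D)$ a block can fall. Our main theorem says that the loss is at most quasi-polynomial. All logarithms are to the base $2$.

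\begin{Theorem}\label{A}
There is an absolute constant $c$ with the following property. Let $B$ be a $p$-block of a finite group with defect group $D\neq1$, and set $\lambda:=\log(p\,k(B))$. Then
$$k(D)\le 2^{\lambda^c}.$$
\end{Theorem}

This comes from a structure theorem: almost all of $D$ is normal in the fusion system of $B$, and few outer automorphisms are induced on that normal subgroup. The constant $c$ is absolute in the next two statements as well.

\begin{Theorem}\label{B}
In the situation of Theorem \ref{A}, $B$ is Morita equivalent to a block of a finite group $H$, with the same defect group and fusion system, such that $Q:=O_p(H)$ satisfies
$$|D:Q|\cdot|H:Q\,C_H(Q)|\le 2^{\lambda^c}.$$
\end{Theorem}

\begin{Corollary}\label{C}
In the situation of Theorem \ref{A} the following hold.
\begin{enumerate}
\item[\rm(i)] $\log|D|\le 2^{t}\lambda^c$, where $t$ is the derived length of $D$.
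\item[\rm(ii)] $\log|D|\le k(B)\lambda^c$.
\item[\rm(iii)] $\log|D|\le \exp(D)\lambda^c$, where $\exp(D)$ is the exponent of $D$.
\item[\rm(iv)] $|D|\le 2^{\lambda^c}\dim A$, where $A$ is the basic algebra of $B$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
(a) By \cite[Theorem 1.2]{Fan26} we have $p\le 1+k(B)^2/4$, so $\lambda\le3\log k(B)$. This removes $p$ from all the bounds. The proofs below do not depend on \cite{Fan26}.

(b) Theorem \ref{A} is false for every $c<2$, and in particular no polynomial bound holds. Indeed, the principal $2$-block of $\mathfrak S_n$ has $2^{O(\sqrt n)}$ characters. If $n\ge4$ is a power of $2$, then $k(D)\ge2^{n/4}$, since $k(D_8)=5$ and $k(P\wr C_2)\ge k(P)^2/2$. We have not determined the best value of $c$.

(c) Fix $p$. By Theorem \ref{A}, a bound $k(B)\ge 2^{d^{\varepsilon}}$ for all blocks of large defect $d$ holds for some $\varepsilon>0$ if and only if such a bound holds for $p$-groups. We do not settle this question on $p$-groups; see \cite{Jai11} for a superlinear bound.

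(d) The strategy is modelled on Pyber's lower bound for the class number of a finite group \cite{Pyb92}, which was refined in \cite{Kel11,BMT17}. That method passes to quotient groups. For a block this introduces a $2$-cocycle, and a large twisted group algebra may have only one simple module. Theorem \ref{regular} overcomes this difficulty. Twisted character counts for stabilizers of vectors, as in Lemmas \ref{index} and \ref{field}, are also used in \cite[\S2]{Fan26}.
\end{Remark}

\begin{Notation}
Blocks are taken over an algebraically closed field $F$ of characteristic $p$, and $\ell(B)$ is the number of simple $B$-modules. We write $\Fit(X)$, $E(X)$ and $\Fit^*(X)$ for the Fitting subgroup, the layer and the generalized Fitting subgroup of a finite group $X$. Our reference for block theory is \cite{Nav98}.

Throughout, $k\ge2$ is an integer and $\lambda:=\log(pk)\ge2$. A quantity is \emph{small} if it is at most $\lambda^{c}$, and \emph{moderate} if it is at most $2^{\lambda^{c}}$, for some absolute constant $c$. For sets and groups these words refer to the cardinality. We use the following facts freely. A product of a small number of moderate numbers is moderate. A moderate integer has a small number of prime divisors. A moderate group has a moderate automorphism group, so $X$ is moderate if $\Fit^*(X)$ is.

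We say that $X$ has \emph{property $(*)$} if each non-abelian composition factor of $X$ is moderate or is $\mathfrak A_a$ with $a<k$. Finally, $\sigma(X)$ is the set of primes $r$ such that some composition factor of $X$ has order $r$ or has a Schur multiplier of order divisible by $r$.
\end{Notation}

General lemmas are collected in \S2, and quasi-simple groups are treated in \S3. In \S4 we reduce the block and produce many simple modules. In \S5 we use them to bound the action on $O_p(G)$ and the number of components. The results stated above are proved in \S6.

\section{Preliminaries}

We begin with two counting lemmas.

\begin{Lemma}\label{classes}
Let $B$ be a block of $G$ with defect group $D$. Then $D$ meets at most $k(B)$ conjugacy classes of $G$. If $D$ has an abelian subgroup $A$ of index $m$, then $\exp(D)\le pm^2k(B)$.
\end{Lemma}

\begin{proof}
By Brauer's second main theorem, the fusion system of $B$ has at most $k(B)$ classes of elements. This gives the first claim.

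Let $C\le D$ be a fully normalized cyclic subgroup of order $\exp(D)$. The group $N_A(C)$ centralizes a subgroup of index at most $m$ in $C$, so it induces at most $m$ automorphisms of $C$. Hence $N_D(C)$ induces at most $m^2$, and by the Sylow axiom the fusion system induces at most $(p-1)m^2$. So the generators of $C$ fall into at least $|C|/(pm^2)$ classes.
\end{proof}

\begin{Lemma}\label{index}
Let $N\trianglelefteq G$, and let $e\ne0$ be a $G$-stable central idempotent of $FN$. For $N\le H\le G$ let $\ell_e(H)$ be the number of simple $FHe$-modules. Let $N\le H_2\le H_1\le G$.
\begin{enumerate}
\item[\rm(i)] $\ell_e(H_2)\le|H_1:H_2|\,\ell_e(H_1)$.
\item[\rm(ii)] If $H_2\trianglelefteq H_1$ and $H_1/H_2$ is a cyclic $p'$-group, then $|H_1:H_2|\le\ell_e(H_1)\ell_e(H_2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Each simple $FH_2e$-module $S_2$ embeds in a simple $FH_1e$-module $S_1$, and then $\dim S_1\le|H_1:H_2|\dim S_2$. So each $S_1$ contains at most $|H_1:H_2|$ non-isomorphic $S_2$.

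(ii) If $S_2$ has $j$ conjugates under $H_1$, then $|H_1:H_2|/j$ simple modules lie over it.
\end{proof}

The next lemma rests on theorems of Mar\'oti and of Babai and Pyber.

\begin{Lemma}\label{perm}
Every permutation group of degree less than $k$ has property $(*)$. Suppose that $S\le\operatorname{Sym}(\Omega)$ has at most $k$ orbits on the subsets of $\Omega$.
\begin{enumerate}
\item[\rm(i)] $|\Omega|<k$, the group $S$ has at most $\lambda$ orbits on $\Omega$, and $\sigma(S)$ is small.
\item[\rm(ii)] If the alternating composition factors of $S$ have small degree, then $\Omega$ is small.
\end{enumerate}
\end{Lemma}

\begin{proof}
The composition factors of a transitive group of degree less than $k$ occur among those of at most $\lambda$ primitive groups of degree less than $k$. By \cite[Theorem 1.1]{Mar02}, such a primitive group is moderate, or lies between $\mathfrak A_a^{\,j}$ and $\mathfrak S_a\wr\mathfrak S_j$ with $a\ge5$ and $a^j<k$. In both cases it has property $(*)$ and its set $\sigma$ is small. This proves the first sentence.

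Subsets of different sizes lie in different $S$-orbits, and so do different unions of orbits of points. Now (i) follows.

By \cite[Theorem 1]{BP94}, if $a\ge4$ and $S$ has no alternating composition factor of degree greater than $a$, then $S$ has at least $2^{\varepsilon|\Omega|/a}$ orbits on subsets, where $\varepsilon>0$ is absolute. This gives (ii).
\end{proof}

\begin{Lemma}\label{prim}
Let $H\le\GL(W)$ be irreducible and primitive over $\mathbb F_p$, with at most $k$ orbits on $W$. Let $A$ be maximal among the abelian normal subgroups of $H$, and set $J:=\Fit(C_H(A))$. Then $A$ spans a field $\mathbb F_q$ with $q=p^f$, and $H/C_H(A)$ is cyclic of order dividing $f$. Moreover:
\begin{enumerate}
\item[\rm(i)] $A=Z(J)$, and both $J/A$ and $C_{\Aut(J)}(A)$ are moderate.
\item[\rm(ii)] If $n:=\dim_{\mathbb F_q}W\ge2$ and $H$ has property $(*)$, then $q$ is moderate.
\end{enumerate}
\end{Lemma}

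\begin{proof}
Every normal subgroup of $H$ acts homogeneously on $W$, which gives the first assertion. Set $H_0:=C_H(A)$.

(i) Every abelian characteristic subgroup of $J$ lies in $A$. So $Z(J)=A$, and the $p'$-group $J$ has class at most $2$. Therefore $|J:A|=h^2$ for an integer $h$, and $W=W_1\otimes_{\mathbb F_q}W_2$, where $W_1$ is an absolutely simple $J$-module of dimension $h$. Further,
$$|C_{\Aut(J)}(A)|\le|\operatorname{Hom}(J/A,A)|\,|\Aut(J/A)|\le2^{O(\log^2h)}.$$
It remains to bound $h$. Set $h':=\dim W_2$. The rank of a tensor $w$ is $\dim(\mathbb F_qJw)/h$, so it is $H$-invariant. Hence $\min\{h,h'\}<k$. Suppose that $h>2k$. Then $h'<h/2$, and
$$q^{hh'}\le k|H|\le kf\,q^{h'^2}\,2^{O(\log^2h)}.$$
Thus $q^{h/2-1}\le h\,2^{O(\log^2h)}$, and $h$ is bounded absolutely.

(ii) Let $S_1,\dots,S_m$ be the simple quotients of the components of $H_0$. An absolutely simple constituent of $W$ for $E(H_0)$ is faithful. So it is a tensor product of projective representations of the $S_j$ of degrees $n_j\ge2$, with $\prod n_j\le n$. Hence $m\le\log n$ and $\sum n_j\le n$.

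If $S_j=\mathfrak A_a$ with $a\ge9$, then $n_j\ge a-2$ by \cite[Proposition 5.3.7]{KL90}. So $(*)$ shows that $(\log|S_j|)/n_j$ is small for every $j$. Now $H_0/A$ acts faithfully on $JE(H_0)$, and $|\Aut(S_j)|\le|S_j|^2$. Since $h\le n$, we get $|H_0:A|\le2^{ns}$ with $s$ small. Hence $q^n\le k|H|\le kfq\,2^{ns}$. As $f\le2\sqrt q$ and $n\ge2$, this gives $q^{n/4}\le2k\,2^{ns}$.
\end{proof}

\section{What we can say if $G$ is quasi-simple}

Here we prove the following bound. It is stated for orbits of automorphisms because it will be applied to components.

\begin{Theorem}\label{qs}
Let $L$ be quasi-simple with $p\nmid|Z(L)|$, and let $b$ be a block of $L$ with defect group $P$. If $\Irr(b)$ meets at most $k$ orbits of $\Aut(L)$, then $P$ has an abelian subgroup of small rank and moderate index.
\end{Theorem}

\begin{Lemma}\label{central}
Let $L$ be quasi-simple and $\nu\in\Irr(Z(L))$. Then $\Irr(L|\nu)$ meets at least two orbits of $\Aut(L)$. If it meets at most $k+1$ orbits, then $L$ is moderate.
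\end{Lemma}

\begin{proof}
By \cite[Theorem A]{NR17}, a single orbit would force $L/Z(L)$ to be solvable.

For the second claim we may ignore finitely many groups. If $L/Z(L)=\mathfrak A_a$, then $|\Irr(L|\nu)|$ is at least half the number of partitions of $a$ into distinct parts. So $a=O(\lambda^2)$.

Otherwise $L$ is a central quotient of a simply connected group $\hat L$ of Lie type, of absolute rank $n$ and with parameter $q$. By Steinberg's theorem, $\hat L$ has $q^n$ simple modules in the defining characteristic, labelled by the restricted weights. Suppose that $Z(\hat L)\ne1$. If $q\ge3$, a restricted weight with all coordinates at most $q-2$ acquires any prescribed central character after we add $0$ or one fundamental weight. If $q=2$, we may assume that $\hat L$ is unitary. Then we start from a weight whose first two coordinates vanish, and add $0$ or one of the first two fundamental weights.

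In every case at least $q^{n/2}/(4n+4)$ irreducible Brauer characters lie over $\nu$, and hence at least as many ordinary ones do. Since $|\Out(L)|=O(n\log q)$, we obtain $q^n\le k^{O(1)}$. So $|L|\le q^{O(n^2)}$ is moderate.
\end{proof}

We also need a consequence of the classification of unipotent blocks.

\begin{Lemma}\label{unip}
Let $\mathbf K$ be connected reductive in characteristic different from $p$, with Frobenius morphism $\cF$. Assume that the $\cF$-simple factors $\mathbf K_j$ of $[\mathbf K,\mathbf K]$ have classical type, other than ${}^3D_4$. Then the unipotent characters in a unipotent $p$-block of $\mathbf K^\cF$ form a product $\prod_j\Sigma_j$ of sets of unipotent characters of the factors. There are integers $w_j\ge0$, with sum $w$, such that:
\begin{enumerate}
\item[\rm(i)] $|\Sigma_j|=1$ if $w_j=0$, and $|\Sigma_j|\ge\max\{2,2^{\sqrt{w_j}-1}\}$ otherwise.
\item[\rm(ii)] A defect group has an abelian subgroup of index at most $2^{O(w)}$ and rank at most $\rho+O(w)$, where $\rho$ is the $p$-rank of $(\mathbf K/[\mathbf K,\mathbf K])^\cF$.
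\end{enumerate}
\end{Lemma}

\begin{proof}
Let $p$ be odd. By \cite[Theorem 4.4]{CE94}, the unipotent characters of the block form the generalized Harish-Chandra series of a cuspidal pair $(\mathbf M,\zeta)$, and a Sylow $p$-subgroup of $C^\circ_{\mathbf K}([\mathbf M,\mathbf M])^\cF$ is a defect group. Let $w_j$ be the weight of the series in $\mathbf K_j$, that is, the number of hooks or cohooks removed. By \cite[\S3]{BMM93}, $|\Sigma_j|$ is the class number of the relative Weyl group. This is a reflection group $G(a,1,w_j)$ or $G(2a,2,w_j)$ for some $a$, and it is non-trivial exactly when $w_j>0$. It maps onto $\mathfrak S_{w_j}$, which gives (i).

If $p=2$, the principal block is the only unipotent block \cite[Theorem 21.14]{CE04}. Then (i) holds with $w_j$ the rank of a simple component of $\mathbf K_j$.

In both cases the defect group extends the $p$-part of a torus by a Sylow $p$-subgroup of a relative Weyl group, and the latter has order $2^{O(w)}$. In the simply connected cover of $\mathbf K_j$ this torus has $p$-rank $O(w_j)$. The isogeny onto $[\mathbf K,\mathbf K]$ changes the total rank by $O(w)$, because $w_j>0$ whenever $p$ divides the order of the centre of the finite simply connected factor. This gives (ii).
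\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{qs}}]
We may assume that $P\ne1$ and ignore finitely many $L$.

Let $L/Z(L)$ be alternating and let $b$ have weight $w$. Then $k(b)$ is at least half the number of partitions of $w$, and $|P|\le p^{2w}$ (see \cite{Ols93}). So $P$ is moderate. If $L$ is of Lie type in characteristic $p$, then $\Irr(b)$ contains all characters over its central character except possibly the Steinberg character \cite[\S8.5]{Hum06}, and Lemma \ref{central} applies. In other characteristics and Lie rank at most $8$, a Sylow $p$-subgroup has an abelian subgroup of bounded rank and index \cite[\S4.10]{GLS98}.

So let $L$ be a central quotient of $G=\mathbf G^\cF$, where $\mathbf G$ is simply connected of classical type and rank at least $9$, in characteristic different from $p$. Take a regular embedding $\mathbf G\le\tilde{\mathbf G}$ with $\dim Z(\tilde{\mathbf G})\le2$ to which the field and graph automorphisms extend. Let $\tilde b$ be a block of $\tilde G:=\tilde{\mathbf G}^\cF$ covering the block of $G$ that dominates $b$. It belongs to a semisimple $p'$-element $s$ of the dual group $\tilde{\mathbf G}^{*\cF}$, and $\mathbf C:=C_{\tilde{\mathbf G}^*}(s)$ is connected.

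Let $\mathcal A$ be the semidirect product of $\Irr(\tilde G/G)$ with the group of field and graph automorphisms. It acts compatibly on $\Irr(\tilde G)$ and on the semisimple classes of the dual group. Characters of $\tilde b$ that are trivial on $O_p(Z(G))$ lie over characters of $b$. So by Clifford theory
\begin{equation}\label{orb}
\text{these characters lie in at most $k$ orbits of $\mathcal A$.}
\end{equation}
Let $\Gamma\le\mathcal A$ be the stabilizer of the class of $s$. It acts on $\mathbf C^\cF$ up to inner automorphisms. Every subgroup of $\Gamma$ has a subnormal series with at most four cyclic factors. Hence, if its elements act on a set with order at most $o$, its orbits have length at most $o^4$. Let $g(n)$ be the largest order of an element of $\mathfrak S_n$. By Landau's theorem, $\log g(n)=o(n)$.

\smallskip\noindent{\bf Step 1:} the semisimple part.
Let $\mathbf K$ be dual to $\mathbf C$. By \cite[Theorem 1.4, \S1.5 and \S2.2]{Eng13} (see also \cite{FS82} for type $A$), there is a unipotent block of $\mathbf K^\cF$ with defect groups isomorphic to those of $\tilde b$, whose unipotent characters correspond under Jordan decomposition to $\Sigma:=\Irr(\tilde b)\cap\mathcal E(\tilde G,s)$. Write $\Sigma=\prod\Sigma_j$ as in Lemma \ref{unip}, and let $m$ be the number of $j$ with $w_j>0$.

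In classical types with connected centre, Jordan decomposition is determined by the multiplicities in Deligne--Lusztig characters \cite{DM90}, so it is $\Gamma$-equivariant. Two $\mathcal A$-conjugate members of $\Sigma$ are conjugate under the stabilizer of $\Sigma$ in $\Gamma$, which permutes these $m$ factors. An element fixing all of them acts on unipotent characters only through graph automorphisms, so its sixth power acts trivially on $\Sigma$. Thus \eqref{orb} gives
$$2^m\le|\Sigma|\le k\,(6g(m))^4.$$
Hence $m=O(\lambda)$, and then $\log|\Sigma|=O(\lambda)$. So $w$ is small by Lemma \ref{unip}(i).

\smallskip\noindent{\bf Step 2:} the central torus.
Let $T_0$ be the group of elements of order dividing $p$ in $Z^\circ(\mathbf C)^\cF\cap[\tilde{\mathbf G}^*,\tilde{\mathbf G}^*]$. Let $\mathbf M$ be a Levi subgroup of $\tilde{\mathbf G}$ dual to the centralizer of $Z^\circ(\mathbf C)$. Write some $\chi\in\Sigma$ as $\pm R_{\mathbf M}^{\tilde{\mathbf G}}(\theta)$ with $\theta\in\mathcal E(\mathbf M^\cF,s)$. Each $t\in T_0$ defines a linear character $\hat t$ of $\mathbf M^\cF$, and
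$$\chi_t:=\pm R_{\mathbf M}^{\tilde{\mathbf G}}(\hat t\theta)\in\mathcal E(\tilde G,st)$$
is irreducible. It agrees with $\chi$ on $p$-regular elements, so it lies in $\tilde b$. It is trivial on $O_p(Z(G))$ because $t$ lies in the derived group. By \eqref{orb}, the image of $T_0$ in the adjoint group meets at most $k$ orbits of $\Gamma$.

Let $\mathbf H$ be the general linear, symplectic or special orthogonal group with this adjoint group, and let $\mathbf S$ be the connected centre of the connected centralizer of a lift of $s$ to $\mathbf H$. The eigenspaces of the lift decompose $\mathbf S$ as a direct product of one-dimensional tori, which $\cF$ and $\Gamma$ permute. So the elements of order dividing $p$ in $\mathbf S^\cF$ form a direct product $T$ of, say, $n$ groups of order $p$ permuted by $\Gamma$. Elements of $\Gamma$ act on $T$ with order at most $p\,g(n)$.

The tori $\mathbf S$ and $Z^\circ(\mathbf C)$ have the same image in the adjoint group. Both $T$ and $T_0$ map to its group of rational points of order dividing $p$, with kernel and cokernel of order $p^{O(1)}$. Therefore
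$$p^n\le p^{O(1)}\,k\,(p\,g(n))^4,$$
and $n=O(\lambda)$. So $Z^\circ(\mathbf C)^\cF\cong(\mathbf K/[\mathbf K,\mathbf K])^\cF$ has small $p$-rank.

Lemma \ref{unip}(ii) now gives the conclusion for a defect group of $\tilde b$, and $P$ is a section of that group.
\end{proof}

\section{What we can say if $B$ is reduced}

By the reductions of Fong--Reynolds and K\"ulshammer--Puig, every block is basic Morita equivalent to one that satisfies the following hypothesis. The defect group, the fusion system and $k(B)$ are unchanged (see \cite{AE23}).

\begin{Hypothesis}\label{hyp}
From now on $B$ is a block of $G$ with defect group $D\ne1$, and $k:=k(B)$. Every block of a normal subgroup covered by $B$ is $G$-stable. If such a block is nilpotent, then the normal subgroup lies in $Z(G)O_p(G)$.
\end{Hypothesis}

\begin{Notation}
Set $Q:=O_p(G)\le D$, $Z:=O_{p'}(G)\le Z(G)$, $E:=E(G)$, $Y:=C_G(E)$ and $N_0:=ZQE=\Fit^*(G)$. Let $L_i$ $(i\in\Omega_1)$ be the components of $G$. The block of $L_i$ below $B$ dominates a unique block $b_i$ of $L_i/O_p(L_i)$, with defect group $P_i:=(D\cap L_i)/O_p(L_i)$. Hypothesis \ref{hyp}, applied to the normal closure of $L_i$, gives $P_i\ne1$. The corresponding block of $N_0/Q$ is $b:=\bigotimes_ib_i$, with defect group $(D\cap N_0)/Q\cong\prod_iP_i$.

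Let $O_i$ be the image of $N_G(L_i)$ in $\Out(L_i)$, and set
$$m_i:=|\Aut(P_i)|^2\,|O_i|_p\,|\GL_5(p)|.$$
Let $G_0$ be the kernel of the action of $G$ on $\Omega_1$. Then $G_0/YE$ embeds in $\prod_iO_i$, so it is solvable. Let $G_1$ consist of the elements of $G_0$ that induce an inner automorphism on every algebra $b_i$. Define normal subgroups $M$, $K$ and $N$ of $G$ by
$$M/YE:=O_{p'}(G_1/YE),\qquad K:=G_1\cap QC_G(Q),\qquad N:=M\cap QC_G(Q).$$
As $C_G(N_0)\le ZQ$, we have $Y\cap QC_G(Q)=ZQ$ and $YE\cap QC_G(Q)=N_0$. So $K/N_0$ is solvable and $N/N_0=O_{p'}(K/N_0)$.
\end{Notation}

The goal of this section is the following lower bound.

\begin{Theorem}\label{regular}
Let $\pi$ be the set of primes that lie outside $\sigma(G/N)\cup\{p\}$ and divide no $m_i$. Then $\ell(B)$ is at least the number of conjugacy classes of $\pi$-elements of $G/N$.
\end{Theorem}

\begin{Lemma}\label{comp}
The group $G$ has at most $k$ orbits on the subsets of $\Omega_1$. Each $P_i$ has an abelian subgroup of small rank and moderate index.
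\end{Lemma}

\begin{proof}
Choose $u_i\in(D\cap L_i)\setminus Z(L_i)$. The conjugacy class of $\prod_{i\in I}u_i\in D$ determines the orbit of $I\subseteq\Omega_1$. So the first claim follows from Lemma \ref{classes}.

Let $\psi\in\Irr(b_i)$. Choose $\psi_j\in\Irr(b_j)$ for all $j$, taking a $G$-conjugate of $\psi$ whenever $j$ is in the orbit of $i$. Some $\chi\in\Irr(B)$ lies over the product of the $\psi_j$, and $\chi$ determines the $N_G(L_i)$-orbit of $\psi$. So Theorem \ref{qs} applies to $b_i$.
\end{proof}

\begin{Lemma}\label{unique}
The idempotent $1_B$ is a block idempotent of $FN$, and the image of $FN1_B$ in $F[N/Q]$ is $\Mat_n(F)\otimes b$ for some $n$. Moreover, $DN_0/N_0$ is a Sylow $p$-subgroup of $G/N_0$.
\end{Lemma}

\begin{proof}
Set $G_2:=G_0\cap QC_G(Q)$. The block of $G_2$ below $B$ has defect group $D\cap G_2$, whose centralizer in $G$ lies in $G_2$ because all $P_i\ne1$. So $B$ is the only block covering it \cite[(9.19), (9.20)]{Nav98}. For groups between $N_0$ and $G_2$, reduction modulo $Q$ is a bijection on blocks \cite[(9.10)]{Nav98}.

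By the Krull--Schmidt theorem for bimodules, a tensor product of automorphisms of the $b_i$ is inner only if each factor is inner. So $K/Q$ is the group of all elements of $G_2/Q$ that act on $b$ as inner automorphisms. By a theorem of Dade \cite{Dad73} (see also \cite[\S3]{Mur13}), every block idempotent of $G_2/Q$ covering $b$ lies in $F[K/Q]$.

Let $\mathcal C$ be the centralizer of $b$ in $F[K/Q]1_b$. It is a crossed product of the central subalgebra $Z(b)$ with $K/N_0$, and $F[K/Q]1_b=b\otimes_{Z(b)}\mathcal C$. The quotient $\mathcal C/J(Z(b))\mathcal C$ is a twisted group algebra $F_\gamma[K/N_0]$. Since $J(Z(b))$ is central and nilpotent, the blocks of this quotient correspond bijectively to those of $F[K/Q]1_b$. The same holds with $N$ in place of $K$.

The block of $N$ below $B$ thus corresponds to a $K$-stable block $\Mat_n(F)$ of $F_\gamma[O_{p'}(K/N_0)]$. As $K/N_0$ is solvable, Fong's theorem \cite[(10.20)]{Nav98} shows that just one block of $F_\gamma[K/N_0]$ covers it. Hence $1_B$ is a block idempotent of $FN$. Lifting matrix units to $\mathcal C$ gives the tensor decomposition.

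Finally, $B$ is the only block covering a stable block of $N$, so $DN/N$ is a Sylow $p$-subgroup of $G/N$ \cite[(9.17)]{Nav98}. The last claim follows since $p\nmid|N:N_0|$.
\end{proof}

\begin{Lemma}\label{outer}
\begin{enumerate}
\item[\rm(i)] $|O_i|_p$ is moderate.
\item[\rm(ii)] The image of $N_G(L_i)$ in $\Out(b_i)$ has order dividing $|\Aut(P_i)|^2$.
\item[\rm(iii)] $|G_0:M|$ divides $\prod_im_i$, and this product has a small number of prime divisors.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the classification, $\Out(L_i)$ has a metacyclic subgroup of index at most $24$, and a subnormal series with at most five cyclic factors.

(i) By Lemmas \ref{classes} and \ref{unique}, $G/N_0$ has at most $k$ classes of $p$-elements. Also $|G:N_G(L_i)|<k$. So $O_i$ has a metacyclic subgroup of index at most $24$ with at most $h:=24k^2$ such classes. Its cyclic quotient has $p$-part at most $h$. It therefore induces at most $ph$ automorphisms on the Sylow $p$-subgroup of the cyclic kernel, which then has order at most $ph^2$.

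(ii) Work in $H:=N_G(L_i)/O_p(L_i)$, and let $(P_i,e_i)$ be a maximal Brauer pair of $b_i$. By the Frattini argument, $N_H(P_i,e_i)$ has the same image in $\Out(b_i)$ as $H$. By \cite[Corollary 12.6]{Dad73} (see also \cite[\S3]{Mur13}), there is a homomorphism from the stabilizer of $e_i$ in $C_H(P_i)$ to the group of linear characters of the inertial quotient of $b_i$, whose kernel acts on $b_i$ by inner automorphisms. The inertial quotient is a section of $\Aut(P_i)$, so (ii) follows.

(iii) If $X\le O_i$, then $X/O_{p',p}(X)$ acts faithfully on the Frattini quotient of $O_{p',p}(X)/O_{p'}(X)$. So $|X:O_{p'}(X)|$ divides $|O_i|_p|\GL_5(p)|$. Apply this to the projections of $G_1/YE$, and apply (ii) to $G_0/G_1$. This proves the divisibility.

By Lemma \ref{comp}, $P_i$ has a small number $s$ of generators. Every prime divisor of $m_i$ divides the moderate number $|\GL_{s+5}(p)|$. Finally, $m_i$ depends only on the orbit of $i$, and there are at most $\lambda$ orbits.
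\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{regular}}]
Set $X:=G/N$. By Lemma \ref{unique}, the image $\Lambda$ of $B$ in $F[G/Q]$ is a crossed product of $\Lambda_1=\Mat_n(F)\otimes\bigotimes_ib_i$ with $X$. It has $\ell(B)$ simple modules. For a simple $\Lambda_1$-module $S$ with stabilizer $X_S$, let $\alpha_S\in H^2(X_S,F^\times)$ be its Clifford class.

Let $T$ be a $\pi$-subgroup of $X$. We claim that $T$ fixes some $S$, and that the restriction of $\alpha_S$ to $T$ is the same for all such $S$.

By Lemma \ref{outer}(ii), an element of $G$ that lies over $T$ and normalizes $L_i$ acts on $b_i$ as an inner automorphism. In each $T$-orbit on $\Omega_1$, identify the algebras $b_j$ with one of them by means of elements over $T$. Then each $x\in T$ has a homogeneous unit $v_x\in\Lambda$ of degree $x$ which acts on $b$ just by permuting the tensor factors. Any two full systems of $n\times n$ matrix units in $\Mat_n(Z(b))$ are conjugate, so we may also assume that $v_x$ centralizes $\Mat_n(F)$. Hence
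$$v_xv_y=z(x,y)\,v_{xy}\qquad\text{with }z(x,y)\in Z(b)^\times.$$
The $T$-stable simple modules are the modules $F^n\otimes\bigotimes_jS_j$ with $S_j$ constant on each orbit. In particular they exist. On each of them, permuting the tensor factors is a linear action of $T$ compatible with conjugation by the $v_x$. So the Clifford class on $T$ is represented by $z$ modulo $J(Z(b))$, independently of $S$. This proves the claim. Denote this class by $\beta_T$.

By the claim, the classes $\beta_T$ are compatible with restriction and conjugation. Let $r\in\pi$, and let $T$ be a Sylow $r$-subgroup of $X$. Then $\beta_T$ is a stable element, so it is restricted from the $r$-part of $H^2(X,F^\times)$. As $r\notin\sigma(X)$, both $H^1(-,\mathbb F_r)$ and $H^2(-,\mathbb F_r)$ vanish on every composition factor of $X$. By inflation and restriction they vanish on $X$. So that $r$-part is trivial, and hence so is $\beta_T$.

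It follows that every $\alpha_S$ has order prime to all $r\in\pi$. Thus every $\pi$-element of $X_S$ is $p$-regular and $\alpha_S$-regular. By Clifford theory, the number of simple $\Lambda$-modules over $S$ is at least the number of classes of $\pi$-elements of $X_S$. Every $\pi$-element of $X$ lies in some $X_S$ by the claim. Summing over the orbits of the modules $S$ completes the proof.
\end{proof}

\section{What we can say about the action on $O_p(G)$}

We keep the hypothesis and notation of \S4, and prove the following.

\begin{Theorem}\label{action}
The set $\Omega_1$ is small, and $M/N$ is moderate.
\end{Theorem}

\begin{Notation}
The group $\bar M:=M/N$ embeds in $\Out(Q)$. Its normal subgroup $YN/N\cong Y/ZQ$ has a solvable $p'$-group as quotient. Since $Z$ is central, $O_p(Y/ZQ)=1$. Hence $R:=\Fit(\bar M)$ is a $p'$-group and $E(\bar M)\cong E(Y/ZQ)$. Let $\Omega_2$ be the set of components of $\bar M$.

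Let $V$ be the socle of the $\mathbb F_pG$-module $U:=Q/\Phi(Q)$. The group $R$ is faithful on $U$. It is also faithful on $V$, since the submodule $[U,C_R(V)]$ meets $V$ trivially by coprime action. Write
$$V=\bigoplus_{\omega\in\Omega_3}W_\omega,$$
where $G$ permutes the summands, and the stabilizer $G_\omega$ induces an irreducible primitive group $H_\omega$ on $W_\omega$.

By Lemma \ref{classes}, $G$ has at most $k$ orbits on $V$. So $G$ has at most $k$ orbits on the subsets of $\Omega_3$, and $H_\omega$ has at most $k$ orbits on $W_\omega$. Choose $A_\omega$, $J_\omega$ and $q_\omega=p^{f_\omega}$ as in Lemma \ref{prim}, compatibly with the action of $G$.
\end{Notation}

\begin{Lemma}\label{layer}
Every member of $\Omega_2$ is moderate, and $G$ has at most $k$ orbits on the subsets of $\Omega_2$.
\end{Lemma}

\begin{proof}
Let $Y_1/ZQ:=E(Y/ZQ)$. Since $C_{Y_1}(Q)\le ZQ$, the group $Y_1$ has just one block over the character of $Z$ below $B$. Extend that character to a character $\nu$ of $Z(Y_1/Q)$. Then every member of $\Irr(Y_1/Q\,|\,\nu)$ lies under a member of $\Irr(B)$. So the stabilizer $G_\nu$ has at most $k$ orbits on this set.

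Now $Y_1/Q$ is a central product of $ZQ/Q$ and quasi-simple groups $X_j$, one for each member of $\Omega_2$. So the set above is the product of the sets $\Irr(X_j|\nu_j)$, where $\nu_j$ is the restriction of $\nu$ to $Z(X_j)$. As in Lemma \ref{comp}, each factor meets at most $k$ orbits of $\Aut(X_j)$. Hence $X_j$ is moderate by Lemma \ref{central}.

By the same lemma we can split every factor into two non-empty parts, compatibly with $G_\nu$. This maps the product equivariantly onto the set of subsets of $\Omega_2$.
\end{proof}

\begin{Lemma}\label{factors}
Each composition factor of $G/N$ is a composition factor of the group induced by $G$ on $\Omega_1$, $\Omega_2$ or $\Omega_3$, or has order dividing one of the numbers
$$m_i\ (i\in\Omega_1),\qquad|\Aut(S)|\ (S\in\Omega_2),\qquad|J_\omega|\,|\Aut(J_\omega)|\ (\omega\in\Omega_3).$$
Moreover, $G/N$ and all $H_\omega$ have property $(*)$.
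\end{Lemma}

\begin{proof}
The solvable group $G_0/M$ is covered by Lemma \ref{outer}(iii). Let $M_1\trianglelefteq\bar M$ consist of the elements that centralize $E(\bar M)$, fix every $\omega$, and centralize every $J_\omega$. A composition factor of $\bar M/M_1$ comes from the action on $\Omega_2$ or $\Omega_3$, or is a section of some $\Aut(S)$ or $\Aut(J_\omega)$.

Let $R_0$ consist of the elements of $R$ that fix every $\omega$ and centralize every $A_\omega$. Its image in $C_{H_\omega}(A_\omega)$ is normal and nilpotent, so $R_0$ embeds in $\prod J_\omega$. Thus $M_1$ centralizes $R_0$. It also centralizes $R/R_0$, since $R\cap M_1\le R_0$. Hence $M_1/C_{M_1}(R)$ is abelian of exponent dividing $|R_0|$. The group $C_{M_1}(R)$ centralizes $\Fit^*(\bar M)$, so it lies in $R\cap M_1\le R_0$. Therefore $M_1$ is solvable, and each prime divisor of its order divides some $|J_\omega|$. This proves the first assertion.

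The derived subgroup of $\Aut(J_\omega)$ centralizes the cyclic group $A_\omega$, so it is moderate by Lemma \ref{prim}(i). Together with Lemmas \ref{perm} and \ref{layer}, this gives $(*)$ for $G/N$. Finally, $G_\omega/N$ extends a normal subgroup of $G/N$ by a permutation group on $\Omega_3$. So its quotient $H_\omega$ has $(*)$.
\end{proof}

\begin{Lemma}\label{field}
Each $q_\omega$ and each $J_\omega$ is moderate.
\end{Lemma}

\begin{proof}
Write $q:=q_\omega$ and $f:=f_\omega$. By Lemmas \ref{prim} and \ref{factors}, it suffices to bound $q$ when $|W_\omega|=q$. We apply Lemma \ref{index} with $e:=1_B\in FN$.

Let $0\ne u\in W_\omega$, and let $G_u$ be its stabilizer. Then $G_u/\Phi(Q)$ is the centralizer of the $p$-element $u$ in $G/\Phi(Q)$. As $N$ centralizes $u$, the Brauer homomorphism at $u$ fixes the image of $e$. Brauer's second main theorem therefore gives $\ell_e(G_u)\le k$.

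Let $H_1$ be the preimage of $A_\omega$ in $G_\omega$, and let $H_2$ be the kernel of $G_\omega$ on $W_\omega$. Then $|G:H_1|\le kf$ and $|G_u:H_2|\le f$. Hence
$$|A_\omega|\le\ell_e(H_1)\ell_e(H_2)\le k^2f\cdot kf.$$
So $q\le k|H_\omega|\le k^4f^3$, and $f\le\log q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{action}}]
The group $G$ has at most $\lambda$ orbits on each $\Omega_j$. So Lemmas \ref{perm}(i), \ref{outer}(iii) and \ref{layer}--\ref{field} show that only a small number of primes lie outside the set $\pi$ of Theorem \ref{regular}. Hence the first $\lceil\lambda\rceil$ odd primes in $\pi$ have a small sum $s$.

Suppose that $G/N$ has a composition factor $\mathfrak A_a$ with $a\ge s$. Then every product of distinct primes from this list is the order of an element of $\mathfrak A_a$, and so of an element of $G/N$. Theorem \ref{regular} gives $\ell(B)\ge2^\lambda>k$, which is absurd.

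So all alternating composition factors of $G/N$ have small degree. By Lemma \ref{perm}(ii), the sets $\Omega_1$, $\Omega_2$ and $\Omega_3$ are small. It follows that $E(\bar M)$ is moderate, and so is
$$|R|\le|\Omega_3|!\prod_\omega f_\omega|J_\omega|.$$
Thus $\Fit^*(\bar M)$ is moderate, and hence so is $\bar M$.
\end{proof}

\section{What we can say about $D$}

We can now prove the results of \S1. In all three proofs we may assume Hypothesis \ref{hyp}.

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
By Theorem \ref{action} and Lemma \ref{outer}(i), the number
$$|D:D\cap N_0|=|G:N|_p\le|\Omega_1|!\cdot|M:N|\cdot\prod_i|O_i|_p$$
is moderate. Since $(D\cap N_0)/Q\cong\prod_iP_i$ has a small number of factors, Lemma \ref{comp} shows that $D/Q$ has an abelian subgroup of small rank and moderate index.

Some block of $G/Q$ dominated by $B$ has defect group $D/Q$ \cite[(9.9)]{Nav98}, and it has at most $k$ characters. So $\exp(D/Q)$ is moderate by Lemma \ref{classes}. Therefore $D/Q$ is moderate.

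In particular all $P_i$, and hence all $m_i$, are moderate. By Lemma \ref{outer}(iii) and Theorem \ref{action}, $G/N$ is moderate. Since $N\le QC_G(Q)$, the theorem holds with $H=G$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{A}}]
By Lemma \ref{classes}, $Q$ is a union of at most $k$ classes of $G$. Each of them splits into at most $|G:QC_G(Q)|$ classes of $Q$. Hence
$$k(D)\le|D:Q|\,k(Q)\le|D:Q|\cdot|G:QC_G(Q)|\cdot k,$$
which is moderate by Theorem \ref{B}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C}}]
Set $I:=|G:QC_G(Q)|$.

(i) An abelian normal subgroup $T$ of $D$ contains at least $|T|/|D:T|$ classes of $D$, so $|D|\le k(D)|D:T|^2$. Induction gives Bertram's inequality $|D|\le k(D)^{2^t-1}$ \cite{Ber91}. Now apply Theorem \ref{A}.

(ii) A chief series of $G$ through $Q$ has fewer than $k$ factors below $Q$. Each is centralized by $QC_G(Q)$ and consists of at most $k$ orbits of $G$, so it has order at most $kI$. Now apply Theorem \ref{B}.

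(iii) By (ii) we may assume that $h:=\exp(D)\le k$. The class equation gives $x\in D$ with $|C_D(x)|\le k(D)$. Let $W$ be an elementary abelian normal section of $D$. The Jordan blocks of $x$ on $W$ have size at most $h$, so
$$|W|\le|C_W(x)|^h\le k(D)^h.$$
The group $D$ has a normal series with at most $t\log h$ such factors. Since $t\le1+\log\log|D|$ is small by (ii), Theorem \ref{A} gives the claim.

(iv) Let $P$ be a projective indecomposable $B$-module and $J:=J(FQ)$. As $P$ is free over $FQ$, we have
$$J^iP/J^{i+1}P\cong(J^i/J^{i+1})\otimes P/JP,$$
where $G$ acts on $J^i/J^{i+1}$ by conjugation. The subgroup $QC_G(Q)$ acts trivially there. So the restriction of $P$ to $QC_G(Q)$ has length at least $|Q|$, and $P$ has length at least $|Q|/I$. The dimension of the basic algebra is the sum of all Cartan invariants, so it is at least $|Q|/I$. Now apply Theorem \ref{B}.
\end{proof}

\end{document}
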